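\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\result}[2]{\par\medskip\noindent{\bf Result #1.} {\it #2}\par\medskip}

\begin{document}

\begin{center}
{\Large Exact one-loop spectrum of charge-density waves\\[1mm] in deconfining SU(2) Yang-Mills thermodynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve analytically the one-loop gap equation for longitudinal U(1) modes in the effective theory of deconfining SU(2) Yang-Mills thermodynamics. Earlier numerical work found three undamped branches. We prove that at high temperature the equation used there has exactly four branches with $p^2\ge0$, the new one lying in the deep infrared. We also show, at every temperature, that the imaginary part of the self-energy vanishes precisely for $0\le p^2\le4m^2$, where $m$ is the mass of the heavy vector modes. This removes one superluminal branch and most of the other from the real-frequency spectrum. The fitted exponents near $-3$ are derived. The lower turning point, previously extrapolated to zero, tends to $|{\bf p}|=4.74\times10^{-4}\,T$. The longitudinal energy density tends to an explicit integral, equal to $4.486\times10^{-4}\,T^4$, at high temperature. It vanishes at the critical temperature, and so does the magnetic seed field that these modes can supply there.
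\end{abstract}

\section{Introduction}

In the effective theory of deconfining SU(2) Yang-Mills thermodynamics \cite{H} a thermal ground state, described by an inert adjoint scalar $\phi$, gives a mass $m$ to two of the three gauge fields. Thermal loops of these heavy modes alter the propagation of the remaining U(1) field. Its polarization tensor was computed on the light cone in \cite{SHG}, and its transverse dispersion was determined selfconsistently in \cite{LH}.

The longitudinal dispersion was computed numerically by Falquez, Hofmann, and Baumbach \cite{FHB}, following \cite{F}. They found a lightlike branch (i), which ends at a momentum $X_lT$, and two superluminal branches (ii) and (iii). The three are joined at turning points $P_1$ and $P_2$. These authors fitted the characteristic points to power laws. They reported that the momentum is a single-valued function of $p^2$ and that no branch is damped. Identifying the U(1) field with the photon of the cosmic microwave background (SU(2)$_{\rm CMB}$), they inferred magnetic seed fields of up to about $10^{-8}$\,G. Later reviews \cite{Rev} retain this picture, although \cite{F} had doubted that the modes are physical. The vertex constraints of the theory have been treated analytically for massive bubble diagrams \cite{BGH}, but we know of no analytical solution of the longitudinal gap equation.

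Here we give such a solution. The vertex constraint can be written as an average over the invariant momentum transfer, and at fixed transfer the loop integral is a combination of polylogarithms. This proves the existence of branches (i)--(iii) and explains the fitted values of $X_l$ and $P_2$. It also changes the picture of \cite{FHB} in four ways:
\begin{itemize}
\item No mode with $p^2>4m^2$ or $p^2<0$ has a real frequency.
\item There is a further undamped branch, and the momentum is not a single-valued function of $p^2$.
\item The point $P_1$ does not tend to the origin at high temperature.
\item The energy density of the modes vanishes at the critical temperature $T_c$.
\end{itemize}
We take the effective theory and its one-loop Feynman rules as given. The decimal values of our constants are evaluations of the formulas displayed below.

In Sec.~2 we evaluate both one-loop diagrams. Sec.~3 classifies the solutions of the gap equation and locates their characteristic points. Sec.~4 treats the energy density and the seed field, and Sec.~5 is a summary.

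\section{Exact computation of the longitudinal self-energy}

\subsection{Preliminaries}

Let $\lambda=2\pi T/\Lambda$, where $\Lambda$ is the Yang-Mills scale. Then $|\phi|/T=2\pi\lambda^{-3/2}$ and $m=2e|\phi|$. We use three properties of the effective coupling \cite{H,SHG}: $e\ge\sqrt8\pi$; $e\to\sqrt8\pi$ as $\lambda\to\infty$; and $e\to\infty$ as $\lambda\searrow\lambda_c=13.87$. We trade $\lambda$ and $e$ for
\begin{equation}
a=\frac mT,\qquad \delta=\frac1{4e^2}<\frac1{300},\qquad a^2\delta=\frac{4\pi^2}{\lambda^3}.
\end{equation}
On the plateau $e=\sqrt8\pi$ one has $a^2=4.673\,(\lambda_c/\lambda)^3$. For the external momentum $p=(\omega,{\bf p})$ we put
\begin{equation}
X=\frac{|{\bf p}|}T>0,\quad Y=\frac\omega T\ge0,\quad z=Y+X,\quad \bar z=Y-X,\quad f=z\bar z,\quad \nu=\frac f{a^2}.
\end{equation}

The dispersion law is the solution set of ${\bf p}^2=\Pi^{00}_A+\Pi^{00}_B$. Diagram A is the heavy loop with two three-vertices, and diagram B is the heavy tadpole. Let $n(x)=1/(\e^x-1)$ and $R=\sqrt{\rho^2+\xi^2+4e^2}$. Eqs.~(11)--(16) of \cite{FHB} state that $\Pi^{00}_B=T^2H$, where
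\begin{align}
H&=\sum_\pm\int_{-\infty}^\infty\!\dd\xi\int_0^\infty\!\dd\rho\;\frac{2e^2}{\lambda^3}\Big(3+\frac{\rho^2+\xi^2}{4e^2}\Big)\frac{\rho\,n(2\pi\lambda^{-3/2}R)}R\,\theta(1-s_\pm),\label{H}\\
s_\pm&=\Big|\frac{f\lambda^3}{4\pi^2}+\frac{\lambda^{3/2}}\pi(\pm YR-\xi X)+4e^2\Big|.\nonumber
\end{align}
We call $X^2=H$ the gap equation. It is the equation solved numerically in \cite{FHB}.

\subsection{Gap equation}

Substitute $(E,k_z)=2\pi\lambda^{-3/2}(R,\xi)$ and $k_0=\mp E$, and let $k=\sqrt{E^2-a^2}$. Apart from the step function, the integrand in (\ref{H}) becomes $w(E)\,\dd k_0\,\dd k_z/(8\pi^2a^2\delta)$ on $|k_z|\le k$, where $w(E)=(E^2+2a^2)\,n(E)$. The tail integral of $w$ is
\begin{equation}
W(E)\equiv\int_E^\infty w=(E^2+2a^2)\,{\rm Li}_1(\e^{-E})+2E\,{\rm Li}_2(\e^{-E})+2\,{\rm Li}_3(\e^{-E}).
\end{equation}
The constraint reads $|\tau|\le\delta$, where $a^2\tau=f+a^2-2Yk_0-2Xk_z$. We replace $k_z$ by $\tau$ and define
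\[
\av{\,\cdot\,}=\frac1{2\delta}\int_{-\delta}^\delta\!\dd\tau\,(\,\cdot\,),\qquad\Theta(x)=\av{\theta(x-\tau)},\qquad a^2A_\pm=f+a^2-2Yk_0\pm2Xk.
\]
Then $H=J/(8\pi^2X)$, and the gap equation is
\begin{equation}
8\pi^2X^3=J,\qquad J=\int_{|k_0|\ge a}\!\dd k_0\;w(|k_0|)\,[\Theta(A_+)-\Theta(A_-)].\label{gap}
\end{equation}
The function $\Theta$ is continuous and piecewise linear, and $|A_\pm|=\delta$ holds for only finitely many $k_0$. By dominated convergence $J$ is $C^1$ in $(X,Y)$, also across the light cone.

Now integrate over $k_0$ first. Put $U=\nu+1-\tau$ and $d=U^2-4\nu$. The condition $A_-\le\tau\le A_+$ is equivalent to
\begin{equation}
4\nu k_0^2-4UYk_0+a^2U^2+4X^2\le0,\qquad\mbox{with roots}\quad E_\pm=\frac{UY\pm X\sqrt d}{2\nu}.\label{quad}
\end{equation}
For $f>0$ the roots are positive when they are real, and $k_0$ lies between them. For $f<0$ they have opposite signs, and $k_0$ lies outside them. Hence, at every temperature,
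\begin{equation}
J=\begin{cases}\av{W(E_-)-W(E_+)},&f\ge0,\\ \av{W(|E_-|)+W(|E_+|)},&f<0.\end{cases}\label{exact}
\end{equation}
Values of $\tau$ with $d<0$ contribute zero here and below. The case $f=0$ is understood as a limit, with $E_+=\infty$.

For $f\ge0$ a second form is useful. Let $r_\pm=(U\pm\sqrt d)/(2\nu)$. These are the roots of
\begin{equation}
(r-1)(1-\nu r)=\tau r,\qquad r_+r_-=1/\nu.\label{r}
\end{equation}
Put ${\cal E}(\kappa)=\frac12(\kappa+a^2/\kappa)$. Then $E_+={\cal E}(zr_+)$ and $E_-={\cal E}(zr_-)={\cal E}(\bar zr_+)$. With $g(\kappa)=w({\cal E}(\kappa))\,{\cal E}'(\kappa)$ we obtain
\begin{equation}
J=\av{\int_{\bar zr_+}^{zr_+}g}=z\int_0^\infty\!\dd r\;g(zr)\,\Theta(\nu+1-\nu r-1/r).\label{lc}
\end{equation}

\subsection{Diagram A and the window of undamped propagation}

In the effective theory the heavy modes propagate on shell only, and diagram A carries no further constraint \cite{LH}. In this subsection $k$ and $q=p-k$ denote the two loop four-momenta. Let $l=k-q$, let $\eta$ be the metric, and put $K=\eta-kk/m^2$ and $Q=\eta-qq/m^2$. The thermal part of Eq.~(2) of \cite{LH} is
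\begin{equation}
\Pi_A^{\mu\mu'}=ie^2\!\int\!\frac{\dd^4k}{(2\pi)^2}\,{\cal T}^{\mu\mu'}\,\delta_D(k^2-m^2)\,\delta_D(q^2-m^2)\,n\Big(\frac{|k_0|}T\Big)n\Big(\frac{|q_0|}T\Big).
\end{equation}
Here $\delta_D$ is the Dirac function and ${\cal T}^{\mu\mu'}=V^{\mu\rho\sigma}V^{\mu'\rho'\sigma'}K_{\rho\rho'}Q_{\sigma\sigma'}$. After dropping terms annihilated by $K$ and $Q$, the vertex is $V^{\mu\rho\sigma}=l^\mu\eta^{\rho\sigma}-2\eta^{\mu\rho}p^\sigma+2\eta^{\mu\sigma}p^\rho$.

Writing $x\vee y=xy+yx$ for dyads, we have
\[
{\cal T}={\rm tr}(KQ)\,ll+4(pKp)(K+Q)+2\,l\vee(QK-KQ)p-4\,Kp\vee Qp.
\]
In units $m=1$ the on-shell conditions give
\begin{gather*}
{\rm tr}(KQ)=3-\nu+\tfrac14\nu^2\equiv N,\qquad pKp=pQp=\nu-\tfrac14\nu^2,\\
K+Q=2\eta-\tfrac12(pp+ll),\qquad (QK-KQ)p=\tfrac14\nu(2-\nu)\,l,\\
Kp=(1-\tfrac14\nu)p-\tfrac14\nu l,\qquad Qp=(1-\tfrac14\nu)p+\tfrac14\nu l.
\end{gather*}
Therefore ${\cal T}=N\,ll+2(\nu-4)(pp-p^2\eta)$. This tensor is familiar from $W$-pair production \cite{HPZH}, and its static case appears in App.~B of \cite{Herbst}.

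The two Dirac functions reduce the loop measure to $\pi\,\dd k_0/(2|{\bf p}|)$. The allowed range of $k_0$ follows from (\ref{quad}) with $U=\nu$. In terms of $x=l_0/T$,
\begin{equation}
\frac{\Pi_A^{00}}{T^2}=\frac{ie^2}{16\pi X}\int_S\dd x\,\big[Nx^2+2(\nu-4)X^2\big]\,n\Big(\frac{|Y+x|}2\Big)n\Big(\frac{|Y-x|}2\Big).\label{A}
\end{equation}
There are three cases.
\begin{itemize}
\item For $0\le\nu\le4$ the set $S$ has measure zero.
\item For $\nu>4$ it is $x^2\le(1-4/\nu)X^2$. The bracket is positive because $N>0$.
\item For $\nu<0$ it is $x^2\ge(1-4/\nu)X^2$. The bracket is at least $(1-4/\nu)(3+\nu+\nu^2/4)X^2>0$.
\end{itemize}
Since $\Pi_A^{00}$ is imaginary and $\Pi_B^{00}$ is real, we conclude:

\result{1}{At every temperature, $\Pi_A^{00}$ vanishes if and only if $0\le p^2\le4m^2$. The real-frequency solutions of ${\bf p}^2=\Pi_A^{00}+\Pi_B^{00}$ are exactly the solutions of (\ref{gap}) with $0\le\nu\le4$.}

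This disagrees with the statement in \cite{FHB} that diagram A vanishes on all three branches, and the effect is large. For $\nu>4$, convexity of $\ln n$ bounds the product of Bose factors in (\ref{A}) from below by $n(Y/2)^2$. Thus
\begin{equation}
\frac{|\Pi_A^{00}|}{{\bf p}^2}\ge\frac{e^2}{96\pi}\Big(1-\frac4\nu\Big)^{3/2}(\nu^2+20\nu+12)\,n(Y/2)^2.
\end{equation}
At the point $P_2$ of \cite{FHB} for $\lambda=7.33\,\lambda_c$ one has $Y\approx3.14$ and $\nu\approx830$. The right-hand side then exceeds $10^4$, and it grows like $\lambda^6$.

\section{Analytical solution and characterization}

From now on $f\ge0$. The derivative $\pd_X$ is taken at fixed $f$, while $\pd_Y$, $\pd_f$, and $\pd_\nu$ are taken at fixed $X$.

\subsection{Bounds and uniqueness}

From $E_-={\cal E}(zr_-)$ and $\sqrt d\le U$ we have
\begin{equation}
E_-\ge\max\Big(a,\frac{a^2U}{2z}\Big).\label{Emin}
\end{equation}
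Hence $J\le W(a)\le3\int_0^\infty E^2n\,\dd E=6\zeta(3)$, and every solution obeys $X<0.451$. Since $\max(1,1/E)\le1+n\le1+1/E$, we also have
\begin{equation}
-1-\frac1E\le\frac{w'}w\le\min\Big(\frac1E,\frac2E-1\Big).\label{wlog}
\end{equation}

For $f>0$ write
\begin{equation}
J=X\av{\frac{\sqrt d}{2\nu}\int_{-1}^1\!\dd c\;w(E_c)},\qquad E_c=\frac{UY+cX\sqrt d}{2\nu}.\label{cform}
\end{equation}
Because $d>0$ for $\tau<0$, the ratio $J/X$ has a positive limit as $X\to0$. So (\ref{gap}) has a root $X$ for every $f>0$.

Next, $X\pd_XE_c=E_c-a^2U/(2Y)$. Where this is nonnegative, (\ref{wlog}) gives $X\pd_X\ln w(E_c)\le1$. Where it is negative, (\ref{wlog}) and (\ref{Emin}) give
\[
X\pd_X\ln w(E_c)\le\Big(1+\frac1{E_c}\Big)\Big(\frac{a^2U}{2Y}-E_c\Big)\le\frac XY\Big(1+\frac{a^2U}{2z}\Big).
\]
Here $a^2U\le f+(1+\delta)a^2$, and $(X/Y)(1+\bar z/2)\le1$ for $X\le2$. Thus for $X\le2$
\begin{equation}
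X\pd_XJ\le(2+\beta)J,\qquad\beta=\frac{(1+\delta)a^2X}{2Yz}.\label{mono}
\end{equation}
By continuity this also holds at $f=0$.

Wherever $\beta<1$, the ratio $J/X^3$ has a negative $X$-derivative. A root there lies on a $C^1$ curve $X(f)$, and $\dd X/\dd f$ has the sign of $\pd_YJ$. For $f\ge a^2/4$ and $X\le0.451$ we have $\beta\le2(1+\delta)X<1$. So at every temperature the root is unique for $p^2\ge m^2/4$. For small $p^2$ uniqueness can fail, as we show next.

\subsection{An infrared branch}

Assume $a\le2/5$. On the plateau this means $\lambda\ge3.08\,\lambda_c$. We divide the region $f\ge0$ according to the value of $y=a^2/z$.

\paragraph{The strip $1\le y\le12$.} Here $z\le0.16$ and $\nu\le z/y\le0.16$. So $d=(1-\nu-\tau)^2-4\nu\tau>0.64$. Since $\nu r_-\le\sqrt\nu\le0.4$, Eq.~(\ref{r}) gives $|1-1/r_-|<0.006$. It follows that
\[
0.49\,y\le E_-\le0.6\,y,\qquad E_+-E_-=\frac{X\sqrt d}\nu\ge\frac{0.8\,Xy}z.
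\]
The last length is at most $0.4\,y$. So $[E_-,E_+]$ contains an interval of that length inside $[0.49\,y,\,y]$. Using $w\ge E^2\e^{-E}$ and $X\le z/2$, we get
\[
\frac J{8\pi^2X^3}\ge\frac{0.4}{\pi^2a^6}\,\min_{0.49\le c\le1}c^2y^6\e^{-cy}.
\]
The function $c^2y^6\e^{-cy}$ is log-concave in each variable. Its minimum over $[0.49,1]\times[1,12]$ is therefore at a corner, and it exceeds $0.14$. Since $\pi^2a^6/0.4<0.11$, we have $J>8\pi^2X^3$ throughout the strip.

\paragraph{The region $y\le1$.} Here $\beta\le(1+\delta)/2<1$. As $X$ increases at fixed $f$, the ratio $J/X^3$ starts above $8\pi^2$, either on the line $y=1$ or at $X\to0$, and then decreases. So there is exactly one root $X(f)$ for every $f\ge0$. We call this solution the main curve.

\paragraph{The region $y\ge12$.} Here $E_->5.8$ and $a^2U/(2Y)>a$. Let $k_\pm=\sqrt{E_\pm^2-a^2}$. For $f>0$ the endpoints obey $a^2U-2YE_\pm\pm2Xk_\pm=0$, and hence $Yk_\pm\mp XE_\pm=a^2\sqrt d/2$. Implicit differentiation gives $\pd_YE_\pm=-2k_\pm(E_\pm-Y)/(a^2\sqrt d)$, so
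\[
\pd_YJ=\av{\frac{2\,[G(E_-)-G(E_+)]}{a^2\sqrt d}},\qquad G(E)=w(E)\,k\,(E-Y).
\]
For $E>5.8$ we have $G'/G\le2/E-1+E/k^2+1/(E-Y)<0$. Thus $J$ increases strictly with $Y$. At a given $X$ there is therefore exactly one solution in this region if $J\le8\pi^2X^3$ at $Y=X$, and none otherwise.

On the light cone $E_-={\cal E}(2X/(1-\tau))$, so $X\pd_XJ=\av{w(E_-)k_-}$. By (\ref{wlog}), $w\ge0.65\,W$ for $E>5.8$. Hence $X\pd_XJ>3J$. As $X$ runs from $0$ to $a^2/24$, the ratio $J/X^3$ rises strictly from $0$ to a value above $8\pi^2$. It equals $8\pi^2$ at a single point $X_0$.

As $a\to0$ we have $J=8\pi^2X_0^3\to0$, which forces $a^2/X_0\to\infty$. Then $-\ln J\sim(1-\delta)a^2/(4X_0)$. Comparing this with $-\ln X_0^3=6\ln(1/a)+3\ln(a^2/X_0)$ gives the size of $X_0$.

\result{2}{For $a\le2/5$ the solutions of (\ref{gap}) with $f\ge0$ form exactly two disjoint $C^1$ curves. One is the main curve $X(f)$, $0\le f<\infty$. The other, branch (0), is a graph $Y_0(X)$ over $0<X\le X_0$. It lies in $X+Y<a^2/12$ and ends on the light cone at
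\begin{equation}
X_0\sim\frac{(1-\delta)\,a^2}{24\ln(1/a)}\qquad(\lambda\to\infty).
\end{equation}}

Branch (0) has $\nu<4$, so it is undamped. It starts at the origin, because $J/X$ stays bounded below as $X\to0$ if $Y$ does. Along it $f$ is positive and tends to zero at both ends. Every sufficiently small $f>0$ therefore has at least three roots $X$.

The main curve meets the light cone at $X_l\equiv X(0)$. By the implicit function theorem it continues to $f<0$. So $X_l$ is the point where damping by diagram A sets in.

\subsection{Turning points}

We now count the critical points of $X(f)$ for small $a$. These are the points where the group velocity diverges. All estimates are uniform for $\delta$ in a compact subset of $(0,1/300]$, which covers the limit $\lambda\to\infty$. Put $w_0(E)=E^2n(E)$. The ratio $w_0/E$ is decreasing and lies between $1-E/2$ and $1$.

\paragraph{The range $0\le\nu\le4$.} In the last integral of (\ref{lc}) only $r>1/6$ contributes, and $\Theta$ does not depend on $a$. For $X$ in compact subsets of $(0,\infty)$ it follows that $J=J_0+O(a^2)$, together with the first derivatives in $(X,\nu)$. Here
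\begin{equation}
J_0=X\int_0^\infty\!\dd r\;w_0(Xr)\,\Theta(\nu+1-\nu r-1/r).\label{J0}
\end{equation}
The ratio $J_0/X^2$ is positive and decreasing in $X$. So $8\pi^2X^3=J_0$ has a single positive root $X_\infty(\nu)$, and this root is simple. The main curve is $X_\infty(\nu)+O(a^2)$, with convergence in $C^1[0,4]$.

Differentiate (\ref{J0}) and use the argument of $\Theta$ as the integration variable. This gives
\begin{equation}
\pd_\nu J_0=-X\av{\frac{\Psi(r_+)+\Psi(r_-)}{\sqrt d}},\qquad\Psi(r)=w_0(Xr)\,r(r-1).
\end{equation}

First let $\sqrt\nu\le1-\sqrt\delta$. Then $r_+>1$, so $\Psi(r_+)\ge0$; at $\nu=0$ this term is absent. By (\ref{r}),
\[
\frac{\Psi(r_-)}{\sqrt d}=\tau\,\frac{w_0(Xr_-)\,r_-^2}{(1-\nu r_-)\sqrt d}.
\]
Here $1-\nu r_-\ge\sqrt\delta$, so $r_-<1.1$ and $Xr_-<1$, where $w_0$ is increasing. As $\tau$ grows, $r_-$ increases and $d$ decreases. So the factor multiplying $\tau$ is strictly increasing, and the average is positive. Thus $\pd_\nu J_0<0$.

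Next let $1+\sqrt\delta\le\sqrt\nu\le2$. For $\tau\ge0$ we have $r_-<1$ and $r_+\le1$, so $\Psi(r_+)+\Psi(r_-)<0$. For $\tau<0$, Eq.~(\ref{r}) gives $0<r_+-1\le\delta/(\nu-1)<0.03$ and $1-r_-\ge(\nu-1)/\nu$. Since $w_0/E$ decreases,
\[
\frac{\Psi(r_+)}{|\Psi(r_-)|}\le\frac{r_+^2(r_+-1)}{r_-^2(1-r_-)}\le r_+^4\,\frac{\delta\nu^3}{(\nu-1)^2}<1.13\times0.36<1.
\]
The last fraction is largest at an end of the range of $\nu$, which gives the bound $0.36$. Thus $\pd_\nu J_0>0$. Both signs persist for small $a$.

It remains to treat $|\sqrt\nu-1|\le\sqrt\delta$, which we do at finite $a$. For small $a$ the main curve has $X\ge3a$, so $A_-\le-1$ for $k_0>0$. Also $A_+\le(\sqrt\nu-1)^2\le\delta$, because $YE-Xk\ge a\sqrt f$. Therefore
\[
J=\frac1{2\delta}\int_a^\infty\!\dd E\;w(E)\,\max(A_++\delta,0).
\]
At fixed $X$ the function $A_+$ is strictly convex in $Y$, and hence so is $J$. Suppose the curve has a critical point $(X_*,\nu_*)$ in this window. Then $J(X_*,\nu)>8\pi^2X_*^3$ at every other $\nu$ of the window. By (\ref{mono}) the root at such $\nu$ is larger than $X_*$. So there is at most one critical point. In view of the signs at the two ends there is exactly one, a minimum $P_1$.

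\paragraph{The range $4a^2\le f\le f_0$.} Put $X_t=X_\infty(4)$ and $f_0=(X_t/20)^2$. We show that $\pd_YJ>0$ in this range for $X_t/2\le X\le0.451$. There $X_t\le z<1$ and $\bar z\le X_t/20$.

Write $r=r_+$. Since $\nu r\ge2$, Eq.~(\ref{r}) gives $|r-1|\le2\delta/\nu$ and
\[
\pd_\nu r=\frac{\tau h(r)}{\nu^2},\qquad h(r)=\frac{r^3}{(r-1/\nu)(r^2-1/\nu)},\qquad h\le2,\quad|h'|\le2.
\]
The first form in (\ref{lc}) yields
\begin{equation}
\pd_YJ=\av{r\,g(zr)}+\frac{2Yz}{a^2\nu^2}\av{\tau h\,g(zr)}-\av{\Big(r+\frac{2Y\tau h}{z\nu}\Big)g(\bar zr)}.\label{three}
\end{equation}
Away from $\kappa=0$ we have $g(\kappa)\to\frac12w_0(\kappa/2)$ in $C^1$ as $a\to0$. So for small $a$ the first term is at least $z/6$, and $|\pd_r[h\,g(zr)]|\le2z$. Since $\av\tau=0$, the second term has modulus at most $8\delta^2z^3/(a^2\nu^3)$. The bracket in the third term lies in $[0.99,1.01]$.

Suppose $a^2\nu^3\ge1$. The bound $g(\kappa)\le3\kappa/2$ holds for all $\kappa$, and so $\pd_YJ\ge z/6-8\delta^2z-2\bar z>0$.

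Suppose instead $a^2\nu^3<1$. Then $\bar zr=O(a^{4/3})$ and ${\cal E}(\bar zr)=(1+o(1))\,z/(2\nu r)<0.13$. Hence $-g(\bar zr)\ge z^3/(5a^2\nu^3)$, and the third term of (\ref{three}) outweighs the second.

The main curve enters this range at $X=X_t+O(a^2)$. It therefore increases throughout the range.

\paragraph{The range $f\ge f_0$.} As $f\to\infty$ in (\ref{cform}), we have $\pd_YE_c\to\frac12$, $\pd_Y\ln(\sqrt d/\nu)\to0$, and $w'/w\to-1$, uniformly for $a,X\le1$. So $\pd_YJ<0$ for $f$ beyond some fixed $f_1$.

On $[f_0,f_1]$ we have $r_+=1-\tau a^2/f+O(a^4)$, and the linear term averages to zero. Expanding (\ref{lc}) gives, together with all derivatives,
\begin{equation}
J=\int_{(Y-X)/2}^{(Y+X)/2}\!\dd E\;(w_0+a^2j)+O(a^4),\qquad j=2n+\tfrac14(En)'.\label{outer}
\end{equation}
At $a=0$ the root $X$ is unique and simple, by (\ref{mono}) with $\beta=0$. The function $w_0$ is strictly log-concave, since $(\ln w_0)''=-2/E^2+1/(4\sinh^2(E/2))<0$. So at $a=0$ the condition $\pd_YJ=0$, which is $w_0(z/2)=w_0(\bar z/2)$, implies $\pd_Y^2J<0$. Every critical point of $X(f)$ is thus a nondegenerate maximum. By compactness this remains true for small $a$. Since $X$ increases at $f_0$ and decreases at $f_1$, there is exactly one such point, $P_2$.

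\result{3}{For all sufficiently large $\lambda$ the main curve has exactly two turning points: a minimum $P_1$ of $X$ with $|\sqrt{p^2}-m|<|\phi|$, and a maximum $P_2$ with $p^2>4m^2$. Eq.~(\ref{gap}) thus has exactly four branches with $p^2\ge0$. The complete real-frequency spectrum consists of branch (0), branch (i), and the part of branch (ii) with $p^2\le4m^2$.}

On the undamped part of the main curve $Y=\sqrt{X^2+a^2\nu}$. So the group velocity tends to $1$ at each fixed $\nu$ other than the minimizer of $X_\infty$.

\subsection{Characteristic points}

At $f=0$, Eq.~(\ref{exact}) gives $X_l=X_l^\infty+c_la^2+O(a^4)$. Up to terms of order $\delta^2\approx10^{-5}$, the value $X=X_l^\infty$ and the coefficient $c_l$ are given by
\begin{equation}
8\pi^2X^3=\int_X^\infty w_0,\qquad c_l=\frac{-2\ln(1-\e^{-X})-Xn(X)/4}{X^2\,[24\pi^2+n(X)]}.
\end{equation}
The integral equals $2\zeta(3)-X^2/2+X^3/6-X^4/48+\cdots$. This yields $X_l^\infty=0.31037$ and $c_l=0.1052$. To the same accuracy, $X_t$ solves $8\pi^2X^3=\int_{X/4}^Xw_0$, so $X_t=5.92\times10^{-3}$.

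The point $P_2$ is a nondegenerate solution of (\ref{gap}) and $\pd_YJ=0$, with $J$ given by (\ref{outer}). It therefore has an expansion in $a^2$. Let $E_m=1.59362$ be the maximizer of $w_0$, which solves $E=2(1-\e^{-E})$. We expand the integral in its small width $X$ and evaluate all functions at $E_m$:
\[
X^2\simeq\frac{w_0+a^2j}{8\pi^2-w_0''/24},\qquad Y\simeq2E_m-\frac{w_0'''X^2}{12w_0''}-\frac{2a^2j'}{w_0''}.
\]

For $P_1$ we use (\ref{J0}) in the window $|\sqrt\nu-1|\le\sqrt\delta$. There $r\Theta$ is the positive part of a quadratic polynomial in $r$, supported in $r<1.2$. Integrating it gives
\begin{equation}
X_\infty(\nu)=\vartheta\;\frac{[(\nu-1+\delta)^2+4\delta]^{3/2}}{96\pi^2\delta\,\nu^2},\qquad1-0.6\,X_\infty\le\vartheta\le1.
\end{equation}
The fraction is smallest when $x=\nu-1+\delta$ is the positive root of $x^2+3(1-\delta)x=8\delta$. For $\delta=1/(32\pi^2)$ this is at $\nu=1.0053$, where the fraction equals $4.741\times10^{-4}$. Hence both coordinates of $P_1$ tend to
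\begin{equation}
X_1\equiv\min_\nu X_\infty(\nu)=4.74\times10^{-4}\approx\frac1{24\pi^2e}.
\end{equation}

With $L=\lambda/\lambda_c$ and $e$ held at its plateau value, the results compare with \cite{FHB} as follows.
\begin{center}
\begin{tabular}{l|l|l}
 & fit or extrapolation in \cite{FHB} & asymptotic result\\ \hline
$X_l$ & $0.3104+0.4853\,L^{-2.987}$ & $0.31037+0.492\,L^{-3}$\\
$P_{2,X}$ & $0.0906+0.1798\,L^{-3.080}$ & $0.09056+0.146\,L^{-3}$\\
$P_{2,Y}$ & $3.188-24.12\,L^{-3.098}$ & $3.188-19\,L^{-3}$\\
$\lim P_{1,X}=\lim P_{1,Y}$ & $0$ & $4.74\times10^{-4}$
\end{tabular}
\end{center}

The following estimate, which is not used elsewhere, shows why the fits missed $X_1$. At $\nu=1$, Eq.~(\ref{cform}) reads $8\pi^2X^2=\langle\sqrt d\rangle\,w(E)$ for some $E$ within $6\%$ of $Y$. For small $Y$ this is approximately
\[
X^2\approx X_1\,\frac{X^2+3a^2}{\sqrt{X^2+a^2}}.
\]
While $a\gg X_1$, it gives $X\approx0.055\,L^{-3/4}$ and $Y\approx2.16\,L^{-3/2}$. These exponents are close to the fitted values $-0.68$ and $-1.53$. Saturation occurs only for $L$ of a few hundred, whereas the fits end at $L\approx20$.

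\section{Energy density at high and at critical temperature}

\subsection{Analytical expressions}

As in \cite{FHB}, we assign to a set $\Gamma$ of branches the energy density
\begin{equation}
\rho_\Gamma=\frac{T^4}{2\pi^2}\int_\Gamma|\dd X|\;X^2\,Y\,n(Y).\label{rho}
\end{equation}
Let $\rho_L$ be its value for the real-frequency spectrum.

Branch (0) contributes at most $T^4X_0^3/(6\pi^2)=O(a^6)\,T^4$. On the rest of that spectrum we have $C^1$ convergence to $X_\infty(\nu)$, which falls from $X_l^\infty$ to $X_1$ and then rises to $X_t$. Therefore
\begin{equation}
\lim_{\lambda\to\infty}\frac{\rho_L}{T^4}=\frac1{2\pi^2}\Big(\int_{X_1}^{X_l^\infty}+\int_{X_1}^{X_t}\Big)\frac{X^3\,\dd X}{\e^X-1}=4.486\times10^{-4}.\label{rhoinf}
\end{equation}
The number follows from the primitive $X^3/3-X^4/8+X^5/60-\cdots$. The value $4.57\times10^{-4}$ of \cite{FHB} includes modes that Result~1 excludes.

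Near $T_c$ the parameter $a$ is large. Let $a\ge8$, and put $E_0=\max(a,(1-\delta)a^2/(2z))$. By (\ref{Emin}) every solution with $f\ge0$ obeys $8\pi^2X^3\le W(E_0)$. By (\ref{wlog}) the function $E^6W(E)$ decreases for $E\ge8$. So at every such solution
\[
\beta\le\frac{(1+\delta)a^2X}{z^2}\le4.05\,\frac{E_0^2}{a^2}\Big(\frac{W(E_0)}{8\pi^2}\Big)^{1/3}\le4.05\,\Big(\frac{W(a)}{8\pi^2}\Big)^{1/3}<0.4.
\]
The last step uses $W(a)\le(3a^2+2a+2)\,n(a)<0.071$.

On the light cone $\beta\ge a^2/(4X)>1$, so no solution lies there. For each $f>0$, Eq.~(\ref{mono}) shows that $J/X^3$ crosses $8\pi^2$ downward at every root. The root is therefore unique. Along the resulting curve,
\[
\Big|\frac{\dd(8\pi^2X^3)}{\dd f}\Big|=\frac{|\pd_fJ|}{1-X\pd_XJ/(3J)}\le\frac{5\,|\pd_YJ|}{2Y}\le\frac5{2Ya^2\delta}\int_a^\infty\!\dd E\,(Y+E)\,w(E).
\]
The last step uses $0\le\Theta'\le1/(2\delta)$ in (\ref{gap}). Now $Y+E\le(1+Y)E$, the function $(1+Y)n(Y)$ decreases, and $Y\ge\sqrt f$. Inserting these bounds into (\ref{rho}) gives, for the whole curve,
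\begin{equation}
\frac{\rho_\Gamma}{T^4}\le\frac{5\,[2\zeta(2)+4\zeta(3)]}{96\pi^4\,a^2\delta}\int_a^\infty\!\dd E\;E\,w(E)=O(\lambda^3a^3\e^{-a}).
\end{equation}
Since $a\to\infty$ as $\lambda\searrow\lambda_c$, we conclude:

\result{4}{The ratio $\rho_L/T^4$ tends to the constant (\ref{rhoinf}) as $T\to\infty$ and to zero as $T\searrow T_c$. The second statement holds even if the solutions of (\ref{gap}) with $p^2>4m^2$ are counted.}

\subsection{Consequences for magnetic seed fields}

In SU(2)$_{\rm CMB}$ the longitudinal modes are interpreted as magnetic fields, and $T_c=2.73$\,K. The field they can supply is bounded by $\bar B=\sqrt{2\rho_L}$ \cite{FHB}. This relation is written in Heaviside-Lorentz units, where $1\,{\rm eV}^2=51.2$\,G. The factor $14.4$ used in \cite{FHB} belongs to Gaussian units. Eq.~(\ref{rhoinf}) then gives
\begin{equation}
\bar B\simeq8.5\times10^{-8}\,\Big(\frac T{T_c}\Big)^2\,{\rm G}\qquad(T\gg T_c).
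\end{equation}
This law does not extend down to $T_c$, where $\bar B\to0$ by Result~4. A present-day value of order $10^{-8}$\,G can therefore refer only to a field that was made coherent at an earlier epoch and then survived outside the equilibrium longitudinal sector.

\section{Summary}

We have reduced both one-loop contributions to the longitudinal self-energy to the single integrals (\ref{exact}) and (\ref{A}), valid at all temperatures. Real frequencies occur only for $0\le p^2\le4m^2$. For $m/T\le2/5$ the solutions of the gap equation with $p^2\ge0$ form exactly two curves, one of which is a new undamped infrared branch. At high temperature the other curve has exactly two turning points, and we have computed their limits. The energy density tends to $4.486\times10^{-4}\,T^4$ at high temperature and to zero at $T_c$.

Three questions are left open. We have not made explicit the temperature above which the count of turning points holds. We have not traced how the two curves turn into one between $m/T=2/5$ and $m/T=8$. Nor have we located possible complex poles outside the undamped window.

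\end{document}
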